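# Exact rate of force-assisted escape from a Coulomb well for any space dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape of a Brownian particle from a deep well with a Coulomb tail $-a/r$, under a constant force $f$ (in units of $k_BT$), is solved exactly in every dimension $d\ge2$. The logarithmic derivative of the escape rate with respect to $k=2\sqrt{af}$ is expressed through a solution of the third Painlevé equation. For $d=3$ this solution is a ratio of Bessel functions, and Onsager's law is recovered. For $d=2$ it is the function that governs the spin correlations of the planar Ising model. An explicit recursion $d\to d+2$ gives all other dimensions. The escape probability is also obtained, together with an exponentially small bound on the error due to the short-range part of the well. The weak and strong force limits are derived and compared with the two-state model. In 2D the strong-force rate is a constant times $e^{k}$, with no power-law corrections.

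## I. Introduction

The field-induced dissociation of a pair of charges controls the conductivity of weak electrolytes and the yield of photogenerated carriers. For three-dimensional (3D) diffusion in the Coulomb potential, Onsager found both the dissociation rate [1] and the escape probability [2]. Later work added a finite reaction radius [3], developed kinetic models based on his formula [4], and tested it on a lattice [5].

Less is known in other dimensions. The 1D problem is solvable by quadratures, even for hopping motion [6]. For charges that move in a plane and keep their $1/r$ attraction there are lattice calculations [7], and the role of dimensionality has been studied at zero field [8]. The 2D Wien effect considered in ref. [9] concerns a different, logarithmic, potential. To our knowledge, no counterpart of Onsager's formulas has been obtained for the $1/r$ potential in 2D or for $d>3$.

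Shushin [10] treated 2D and 3D escape within a two-state model (TSM), which replaces the potential by a localized state coupled to free diffusion beyond the Onsager radius $a$. The rate is then a series in Bessel functions of $\varphi=fa/2$. For wide wells the model assumes local equilibrium at a barrier fixed at $r=a$, and its result is offered as an interpolation. Its accuracy for ion pairs, whose barrier moves with the field, is not controlled.

Here we remove this approximation for all wells with a Coulomb tail. We show that the escape rate is $DC/Z$, up to an exponentially small error, where $D$ is the diffusion coefficient, $Z$ is the partition function of the well, and

$$
\frac{d}{dk}\ln\big(f^{\,d-2}C\big)=e^{\psi},\qquad
\psi''+\frac{\psi'}{k}=2\sinh2\psi-\frac{2(d-2)}{k}\,e^{\psi}.\tag{1.1}
$$

Here $k=2\sqrt{af}=\sqrt{8\varphi}$, and the derivative is taken at fixed $a$.

Several tools are borrowed. The solution of eq. (1.1) needed for $d=2$ is that of refs. [11,12]. Closely related Painlevé functions occur in integral equations on a strip [13]. Linear problems and Bäcklund transformations for Painlevé equations are classical [14], and eq. (3.12) below is a "quantized" Painlevé equation of the kind found by Suleimanov [15]. The use of a differential operator that commutes with a kernel goes back to Slepian [16]. The new step is to build from these objects the solution of the Smoluchowski problem.

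## II. Formulation of the problem

The probability density obeys

$$
\dot\rho=D\,\nabla\cdot(\nabla\rho+\rho\nabla u_f),\qquad u_f=u(r)-fr\cos\theta ,\tag{2.1}
$$

with $f>0$ and energies in units of $k_BT$. We assume that $u(r)=-a/r$ for $r\ge b$. The region $r<b$ is called the well. There $u(r)$ is arbitrary and may include a reflecting core, and $Z=\int_{r<b}e^{-u_f}d\mathbf r$ is finite. Throughout,

$$
n=d-2,\qquad \mu=(d-3)/2,\qquad L=e^{u_f}\nabla\cdot e^{-u_f}\nabla .
$$

As in ref. [10], the escape rate $w_e$ is the inverse of the mean total time spent in the well, returns included. For a starting point $\mathbf r$ this time $T(\mathbf r)$ satisfies $DLT=-1$ in the well and $LT=0$ outside.

Let $g_b(\mathbf r)$ be the probability of ever reaching the well. On the sphere $r=b$ put $j_b=-e^{-u_f}\partial_rg_b\ge0$ and $C_b=\oint j_b\,dS$. Green's identity in $b<r<R$, with an absorbing sphere at $R\to\infty$, gives $\oint j_bT\,dS=Z/D$. This is a standard relation of potential theory [17]. Averaging $T$ with the weight $j_b/C_b$, we get exactly

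$$
w_e=DC_b/Z .\tag{2.2}
$$

When relaxation within the well is fast, as assumed in ref. [10], the choice of starting distribution is immaterial.

Now consider the pure Coulomb potential, $u=-a/r$ for all $r>0$, and the problem

$$
Lg=0,\qquad g|_{r\to0}=1,\qquad g|_{r\to\infty}=0 .\tag{2.3}
$$

By the maximum principle its solution is unique and lies in $[0,1]$. The function $1-g$ is Onsager's escape probability. The flux

$$
C=-\oint e^{-u_f}\,\partial_rg\;dS\tag{2.4}
$$

is the same through every sphere centered at the origin.

To compare $C$ with $C_b$, take $H(r)=\int_0^r t^{1-d}e^{-a/t-ft}dt$. It satisfies $LH=f(\cos\theta-1)H'\le0$, so the maximum principle gives

$$
1-g\le\frac{H(r)}{H(\infty)}\le\delta(r)\equiv\frac{\Gamma(n,a/r)}{2(k/2)^nK_n(k)} ,\tag{2.5}
$$

where $\Gamma(n,\cdot)$ is the incomplete gamma function. Green's identity also gives $C=\oint j_b\,g\,dS$. Therefore, whenever $\delta(b)<1$,

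$$
\frac{DC}{Z}\le w_e\le\frac{DC}{Z}\,\frac1{1-\delta(b)} .\tag{2.6}
$$

Apart from powers, $\delta(b)\sim e^{k-a/b}$. For a deep well, $a/b\gg1+k$, the problem thus reduces to finding $C$. The short-range shape enters only through $Z$, whose force dependence is weak: $1\le Z/Z|_{f=0}\le\cosh fb$.

## III. Exact solution

In this section $s>0$ is an auxiliary variable, which is finally set equal to $k$. Primes denote $\partial_s$.

### A. Painlevé equation

We need one solution of

$$
(s\psi')'=2s\sinh2\psi-2n\,e^{\psi}.\tag{3.1}
$$

For $y=e^{-\psi}$ this is the third Painlevé equation, $y''=y'^2/y-y'/s+2n/s+y^3-1/y$.

For $d=2$ we take $y=\eta$, the Ising solution [11,12]. It is smooth and positive on $(0,\infty)$. With $\Lambda(s)=\ln(4/s)-\gamma_E$, where $\gamma_E$ is Euler's constant, it satisfies

$$
\begin{aligned}
\eta&=s\Lambda+\frac{s^5}{128}\,(8\Lambda^3+8\Lambda^2+4\Lambda+1)+O(s^9\Lambda^5),&&s\to0,\\
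\eta&=1-\frac2\pi K_0(2s)+O(e^{-4s}),&&s\to\infty .
\end{aligned}\tag{3.2}
$$

For $d\ge3$ we impose

$$
se^\psi\to2n\quad(s\to0),\qquad\psi\to0\quad(s\to\infty).\tag{3.3}
$$

Exactly one such solution exists. To see this, put $M=se^\psi$ and $\tau=\ln s$, so that eq. (3.1) reads

$$
\partial_\tau^2\ln M=M^2-2nM-s^4/M^2 .\tag{3.4}
$$

The functions $M=2n$ and $M=s$ are subsolutions. The function $M=2n+s$ is a supersolution, since for it the left side is at most $2ns$ and the right side is at least $2ns$. Hence there is a solution with

$$
\max(2n,s)\le M\le2n+s .\tag{3.5}
$$

At an interior minimum of $M$, eq. (3.4) forces $M>2n$, so every solution obeying (3.3) has $M\ge2n$. In that range the right side of (3.4) increases with $M$, and uniqueness follows from the maximum principle.

Two limiting properties will be used for all $d\ge2$. First, the right side of (3.4) is integrable at $\tau=-\infty$, and $\ln M=o(\tau)$. Hence $s\psi'\to-1$ as $s\to0$.

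Second, $\psi=O(1/s)$ at infinity, so $\zeta=\psi-n/(2s)$ obeys $\zeta''+\zeta'/s-4\zeta=O(s^{-2})$. The Green function of this operator decays exponentially, and therefore $\zeta,\zeta',\zeta''=O(s^{-2})$. Iteration gives an asymptotic series for $\psi$ in powers of $1/s$.

Equation (3.1) is equivalent to the system ($j=0,1$)

$$
m_j'+m_j^2=V+j,\qquad p_j'=2m_jp_j-\mu,\qquad p_0+p_1=s/2,\tag{3.6}
$$

with $m_1-m_0=y>0$. Indeed, the difference of the two Riccati equations and the sum of the two linear equations give

$$
m_0=\tfrac12\psi'+\sinh\psi,\qquad m_1=\tfrac12\psi'+\cosh\psi,\qquad 2yp_1=n-\tfrac12-sm_0 .\tag{3.7}
$$

The equation for $p_1$ then becomes (3.1), and each step is reversible. The limiting properties of $\psi$ imply

$$
yp_j\to0\quad(s\to0);\qquad V=O(s^{-2}),\quad p_1\to\mu/2,\quad p_1',\,p_1''\to0\quad(s\to\infty).\tag{3.8}
$$

### B. Auxiliary linear problem

Let $W>0$ solve $W'=e^\psi W$. Its constant factor is fixed below, and $W(0)=0$. Put

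$$
Y=\int_0^sy\,ds,\qquad\chi_0=\sqrt{W'}\,e^{-Y/2},\qquad\chi_1=\sqrt{W'}\,e^{Y/2},
$$

so that $\chi_j'=m_j\chi_j$ and $\chi_0\chi_1=W'$. Define $\chi(s,\lambda)=\chi_0X$ by

$$
X(s,\lambda)=1-\lambda\int_0^s\frac{ds_1}{\chi_0^2(s_1)}\int_0^{s_1}\chi_0^2(s_2)\,X(s_2,\lambda)\,ds_2 .\tag{3.9}
$$

Then $\chi''=(V-\lambda)\chi$ and $\chi(s,-j)=\chi_j$. Since $\int_0^s\chi_0^2\le W$, iteration shows that $X$ is entire in $\lambda$, with

$$
|X-1|\le e^{|\lambda|\ell}-1,\qquad\ell(s)=e^{Y}-1 .\tag{3.10}
$$

Use this bound up to a small value of $s$, and the usual growth $e^{O(\sqrt{|\lambda|})}$ beyond it. This gives $X=O(e^{\epsilon|\lambda|})$ on $0<s\le k$ for every $\epsilon>0$, which justifies the operations on Laplace integrals below.

We write

$$
\Pi=\lambda(1+\lambda),\qquad\sigma=\Pi^\mu,\qquad B=(1+\lambda)p_0+\lambda p_1 ,
$$

and a subscript $\lambda$ denotes $\partial_\lambda$.

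*a. First-order equation in $\lambda$.* Let $h_j=\chi_j^{-1}\int_0^s\chi_j\chi\,ds$. Then $h_j'=\chi-m_jh_j$ and $(\lambda+j)h_j=m_j\chi-\chi'$. By eq. (3.6),

$$
(p_jh_j)''=(V-\lambda)\,p_jh_j+2p_j'\chi .
$$

Also $\chi_\lambda''=(V-\lambda)\chi_\lambda-\chi$ and $2p_0'+2p_1'=1$. Hence $E=\chi_\lambda+p_0h_0+p_1h_1$ satisfies $E''=(V-\lambda)E$.

As $s\to0$ we have $h_j/\chi_0=O(y)$, so $E/\chi_0\to0$ by (3.8). Moreover,

$$
\chi_0^2\,(E/\chi_0)'=\chi_0^2X_\lambda'+\chi_0\big[\tfrac s2\chi-\mu h_0+(yp_1-\mu)h_1\big]=O(W)\to0 .
$$

Thus $E/\chi_0$ solves the homogeneous version of (3.9), and $E=0$. Eliminating $h_j$, and then differentiating in $s$, we find

$$
\begin{aligned}
\Pi\chi_\lambda&=B\chi'-\tfrac12(B'+\mu\Pi_\lambda)\chi,\\
\Pi\chi'_\lambda&=\tfrac12(B'-\mu\Pi_\lambda)\chi'+\big[B(V-\lambda)-\tfrac12B''\big]\chi .
\end{aligned}\tag{3.11}
$$

*b. Second-order equation in $\lambda$.* Differentiating the first equation of (3.11) in $\lambda$ gives

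$$
\sigma^{-1}(\sigma\Pi\chi_\lambda)_\lambda=\tfrac s2\chi'-(\mu+\tfrac14)\chi+\big[B\chi_\lambda'-\tfrac12(B'-\mu\Pi_\lambda)\chi_\lambda\big].
$$

By (3.11), $\Pi$ times the bracket equals $\mathcal P\chi$, where

$$
\mathcal P=B^2(V-\lambda)-\tfrac12BB''+\tfrac14(B'^2-\mu^2\Pi_\lambda^2).
$$

This is a cubic polynomial in $\lambda$ with leading coefficient $-s^2/4$. It vanishes at $\lambda=0$ and $\lambda=-1$, because there $\Pi=0$ while $\chi=\chi_j\ne0$. Hence $\mathcal P/\Pi+s^2\lambda/4$ does not depend on $\lambda$. For some function $c(s)$ we therefore have

$$
\mathcal D_\lambda\chi=\tfrac s2\chi'+c(s)\chi,\qquad\mathcal D_\lambda\equiv\sigma^{-1}\partial_\lambda\,\sigma\Pi\,\partial_\lambda+\tfrac14s^2\lambda .\tag{3.12}
$$

*c. Spectral measure.* The functions $X$ are the eigenfunctions of $-\chi_0^{-2}\partial_s\chi_0^2\partial_s$ on $(0,\infty)$, with zero flux at $s=0$. This operator is nonnegative. It has no eigenvalue at $\lambda=0$, since $\chi_0^2$ is of order $s^n$ at infinity. As $V$ is integrable at infinity, the spectral measure on $\lambda>0$ is [18]

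$$
\frac{\sqrt\lambda\;d\lambda}{\pi\,\mathcal E(\lambda)},\qquad\mathcal E=\lim_{s\to\infty}N,\qquad N=\chi'^2+\lambda\chi^2 .
$$

Equations (3.11), with $B=\frac s2(1+\lambda)-p_1$, give

$$
\Pi N_\lambda=\big[\tfrac12(1+\lambda)-\mu\Pi_\lambda\big]N+(2BV+p_1'')\chi\chi'-p_1'(\chi'^2-\lambda\chi^2).
$$

By (3.8), the last two terms vanish as $s\to\infty$, locally uniformly in $\lambda>0$. Hence $\mathcal E\propto\sqrt\lambda/\sigma$. We fix the constant factor in $W$ so that the spectral measure is exactly $\sigma(\lambda)\,d\lambda$.

### C. Escape probability

Introduce the variables $\xi=fr$ and $x=(1+\cos\theta)/2$, and the kernel

$$
\mathcal K(\lambda,\kappa)=\int_0^k\chi(s,\lambda)\chi(s,\kappa)\,ds .
$$

We claim that the solution of problem (2.3) is

$$
\boxed{\;g=\int_0^\infty[\lambda(1+\lambda)]^{\mu}\,e^{-\xi(\lambda+x)}\,\mathcal K(\lambda,-x)\,d\lambda .\;}\tag{3.13}
$$

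*a. The equation.* We first show that, with $s=k$ in $\mathcal D$,

$$
\mathcal D_\lambda\mathcal K=\mathcal D_\kappa\mathcal K .\tag{3.14}
$$

The difference of the two sides tends to zero as $k\to0$. By (3.12), its $k$-derivative is

$$
\tfrac k2\big[\chi'(k,\lambda)\chi(k,\kappa)-\chi(k,\lambda)\chi'(k,\kappa)\big]+\tfrac k2(\lambda-\kappa)\mathcal K .
$$

This vanishes by the Wronskian identity for $\chi''=(V-\lambda)\chi$, which proves (3.14).

On axially symmetric functions,

$$
\begin{aligned}
r^2L={}&\xi^2\partial_\xi^2+\big[(d-1)\xi-\tfrac14k^2+(2x-1)\xi^2\big]\partial_\xi\\
&+x(1-x)\partial_x^2+\big[(\mu+1)(1-2x)+2\xi x(1-x)\big]\partial_x .
\end{aligned}
$$

With $g=e^{-\xi x}G$ and $\kappa=-x$, the equation $Lg=0$ becomes $\mathcal RG=\mathcal D_\kappa G$, where

$$
\mathcal R=\xi^2\partial_\xi^2+\big[(d-1)\xi-\tfrac14k^2-\xi^2\big]\partial_\xi-(\mu+1)\xi .
$$

Direct differentiation gives $\mathcal Re^{-\lambda\xi}=\mathcal D_\lambda e^{-\lambda\xi}$. The operator $\mathcal D_\lambda$ is symmetric with weight $\sigma$, and there is no boundary term because $\sigma\Pi=0$ at $\lambda=0$. Hence

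$$
\mathcal RG=\int_0^\infty\!\sigma\,e^{-\lambda\xi}\,\mathcal D_\lambda\mathcal K\,d\lambda=\mathcal D_\kappa G ,
$$

as required. Since $\mathcal K$ is entire, $g$ is smooth on the axis as well.

*b. The boundary conditions.* The bound on $X$ shows that $g\to0$ as $\xi\to\infty$, uniformly in $x$.

For the other limit, let $S_\xi$ be the one-dimensional diffusion with generator $\chi_0^{-2}\partial_s\chi_0^2\partial_s$, started at $s=0$, with $\xi$ playing the role of time. The origin is an entrance boundary for $d\ge3$ and a reflecting one for $d=2$. By the eigenfunction expansion of a diffusion [19] and the spectral measure found above, $S_\xi$ has the density $\chi_0^2\int_0^\infty\sigma e^{-\lambda\xi}X\,d\lambda$. Therefore

$$
g=e^{-\xi x}\,\big\langle X(S_\xi,-x)\,\mathbf 1_{S_\xi\le k}\big\rangle .
$$

As $\xi\to0$ we have $S_\xi\to0$, so $g\to1$ uniformly in $x$ by (3.10). This proves eq. (3.13).

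### D. General formulas for the rate

The area element of a sphere is

$$
dS=\frac{(4\pi)^{\mu+1}}{\Gamma(\mu+1)}\,r^{d-1}[x(1-x)]^\mu\,dx .
$$

Substitution of (3.13) into (2.4) gives

$$
C=\frac{(4\pi)^{\mu+1}\,\xi^{2\mu+2}\,e^{k^2/4\xi}}{\Gamma(\mu+1)\,f^{\,n}}\int_0^1\!dx\int_0^\infty\!d\lambda\;[x(1-x)]^\mu\,\sigma\,(\lambda+x)\,e^{-\xi(\lambda+1-x)}\,\mathcal K(\lambda,-x).
$$

This expression does not depend on $\xi$, so we may let $\xi\to\infty$. The integral then concentrates at $\lambda=0$, $x=1$, where $\mathcal K(0,-1)=\int_0^k\chi_0\chi_1ds=W(k)$. Thus

$$
\boxed{\;C=(4\pi)^{(d-1)/2}\,\Gamma\!\Big(\frac{d-1}2\Big)\,f^{\,2-d}\,W(k),\qquad\frac{W'}{W}=e^{\psi}.\;}\tag{3.15}
$$

It remains to make the constant in $W$ explicit. By (3.10), $|\mathcal K(\lambda,-x)/W-1|\le e^{(\lambda+2)\ell}-1$, with $\ell=\ell(k)$. Hence, for $2\ell\le\xi\le1$,

$$
g=W e^{-\xi x}\,\Sigma(\xi)\,[1+O(\ell/\xi)],\qquad\Sigma=\int_0^\infty\sigma e^{-\lambda\xi}d\lambda .\tag{3.16}
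$$

At small $\xi$, $\Sigma\simeq\Gamma(n)\xi^{-n}$ for $d\ge3$ and $\Sigma\simeq\ln(1/\xi)$ for $d=2$.

For $d\ge3$, eq. (3.5) gives $W=O(k^{2n})$ and $\ell=O(k^2)$. Let $f\to0$ at fixed $a$. By (3.16), any limit of $g$ is $O(r^{-n})$ at infinity, and by (2.5) it tends to 1 at the origin. It is therefore the force-free solution $1-\Gamma(n,a/r)/\Gamma(n)$. Interior elliptic estimates give convergence of the gradients, and so of the flux. We obtain

$$
C=C_0\exp\int_0^k\Big(e^{\psi(s)}-\frac{2n}{s}\Big)ds,\qquad C_0=\frac{2\pi^{d/2}a^{n}}{\Gamma(d/2)\,\Gamma(n)} .\tag{3.17}
$$

Equivalently, $W\simeq(k/2)^{2n}/[n!\,(n-1)!]$ at small $k$.

For $d=2$, eq. (3.2) gives $\ell=O(k^2\Lambda)$, with $\Lambda=\Lambda(k)$. Choose $r=a\Lambda^2$ and let $k\to0$. Equation (3.16) gives $g\simeq2\Lambda W$, while (2.5) gives $1-g=O(\ln\Lambda/\Lambda)$. Hence

$$
W\simeq1/(2\Lambda)\qquad(d=2,\;k\to0).\tag{3.18}
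$$

Equations (3.13) and (3.15), with the normalizations (3.17) and (3.18), are the main result. Together with (2.6) they determine the escape rate.

## IV. Escape rate in the 2D case

For $d=2$ we have $C=2\pi W$ and $d\ln C/dk=1/\eta(k)$.

*a. Weak force limit.* Integrating $1/\eta$ with the help of (3.2) and (3.18), we find

$$
C=\frac{\pi}{\Lambda}\exp\Big[-\varphi^2\Big(\Lambda+\frac54+\frac1{2\Lambda}\Big)+O(\varphi^4\Lambda^3)\Big],\qquad\Lambda=\tfrac12\ln\frac2\varphi-\gamma_E .\tag{4.1}
$$

The rate vanishes logarithmically with the force, as recurrence requires. There is no correction linear in $\varphi$.

*b. Strong force limit.* For $d=2$, both $V$ and $p_1+\frac14$ decay exponentially. At large $s$ we may therefore write $\chi\simeq\mathrm{Re}[A(\omega)e^{i\omega s}]$ with $\lambda=\omega^2$. The function $\omega A$ is proportional to the Wronskian of $\chi$ with the Jost solution. It is analytic for $\mathrm{Im}\,\omega\le0$, and $A(-\omega)=\overline{A(\omega)}$ on the real axis.

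As $s\to\infty$, the first equation of (3.11) reduces to $dA/d\omega=A/[2(\omega-i)]$. The normalization of the spectral measure gives $|A|^2=\sqrt{1+\omega^2}/\pi$. Hence $A=\pi^{-1/2}(1+i\omega)^{1/2}$.

Setting $\omega=0$ and $\omega=-i$ gives $\chi_0\to\pi^{-1/2}$ and $\chi_1\simeq\frac12A(-i)e^s=(2\pi)^{-1/2}e^s$. Thus $W\simeq e^k/(\sqrt2\,\pi)$.

*c. Closed formula.* Integrating $W'/W$ from infinity, we obtain for every $k>0$

$$
\boxed{\;C=\sqrt2\,\exp\Big[k-\int_k^\infty\Big(\frac1{\eta(s)}-1\Big)ds\Big].\;}\tag{4.2}
$$

This is the 2D counterpart of Onsager's law. By (3.2),

$$
C=\sqrt2\,e^{k}\Big[1-\frac1\pi\int_{2k}^\infty K_0(t)\,dt+O(e^{-4k})\Big].\tag{4.3}
$$

All corrections to $\sqrt2\,e^k$ are exponentially small. The leading one is below 0.4% already at $\varphi=1/2$.

## V. Three and higher dimensions

### A. 3D processes

For $n=1$ the function $y=I_1/I_0$ satisfies (3.1) and (3.3). Then $p_1=0$, $\chi=\sqrt{s/2}\,J_0(s\sqrt\lambda)$ and $W=kI_1(k)/2$. Equations (3.15) and (3.13) become

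$$
C=4\pi a\,\frac{2I_1(k)}{k},\qquad g=e^{-\xi x}\int_0^{a/r}e^{-t}I_0\big(2\sqrt{t\xi x}\big)\,dt .\tag{5.1}
$$

These are Onsager's formulas [1,2], which serve here as a check.

### B. Recursion in the dimension

Define

$$
P_0=s\cosh\psi+\tfrac12(1-s\psi'),\qquad P_1=s\sinh\psi+\tfrac12(1-s\psi'),\qquad\nu=d-1 .
$$

We show that, with $P_j$ taken at $s=k$ in dimension $d$,

$$
C_{d+2}=\frac{2\pi}{\nu f^2}\,\big(P_0P_1-\nu^2\big)\,C_d .\tag{5.2}
$$

Put

$$
\bar m_0=\tfrac12\psi'-\sinh\psi,\quad\bar m_1=\tfrac12\psi'-\cosh\psi,\quad\tilde p_0=\tfrac12(P_0-\nu)e^\psi,\quad\tilde p_1=\tfrac12(\nu-P_1)e^\psi .
$$

Then $\tilde p_0+\tilde p_1=s/2$, and eq. (3.1) gives $\tilde p_j'=2\bar m_j\tilde p_j+\nu/2$. Since $P_j\to\nu$ as $s\to0$, integration yields

$$
\tilde p_{0,1}=\frac{\nu\,e^{\psi\pm Y}}{2W}\int_0^sWe^{-\psi\mp Y}ds>0,\qquad\tilde p_j\simeq s/4\quad(s\to0).
$$

The functions $\tilde m_j=\bar m_j+\nu/(2\tilde p_j)$ satisfy $\tilde m_j'+\tilde m_j^2=\bar m_j'+\bar m_j^2$. The right sides for $j=1$ and $j=0$ differ by 1. Also $\tilde p_j'=2\tilde m_j\tilde p_j-(\mu+1)$. Thus $(\tilde m_j,\tilde p_j)$ solve the system (3.6) in dimension $d+2$.

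Next let $\tilde W=W(P_0P_1/\nu^2-1)$, which vanishes at $s=0$. Differentiation gives

$$
\tilde W'=\frac{4}{\nu^2}\,We^{-\psi}\tilde p_0\tilde p_1>0,\qquad\tilde y\equiv\tilde m_1-\tilde m_0=\frac{y\,(P_0P_1-\nu^2)}{(P_0-\nu)(\nu-P_1)}=\frac{\tilde W}{\tilde W'}>0 .
$$

As $s\to0$, the first formula and the normalizations (3.17), (3.18) give $\tilde W\simeq(s/2)^{2n+4}/[(n+2)!\,(n+1)!]$ and $s/\tilde y\to2n+4$. As $s\to\infty$, we have $P_0\simeq s$ and $P_1\to\nu/2$, so $\tilde y\to1$. By the uniqueness shown in Sec. III.A, $\tilde W$ is the function $W$ of dimension $d+2$. Equation (5.2) now follows from (3.15).

Hence $C$ is expressed through Bessel functions in every odd dimension. For example,

$$
\frac{C}{C_0}=\frac{96\,[I_2^2(k)-I_1(k)I_3(k)]}{k^3I_1(k)}\qquad(d=5).\tag{5.3}
$$

In every even dimension it is the 2D flux (4.2) times a rational function of $f$, $k$, $\eta$ and $\eta'$.

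### C. Limiting behavior

*a. Weak force limit.* For $v=\ln(M/2n)$, eq. (3.4) gives $\partial_\tau^2v-4n^2v=-s^4/(4n^2)+O(v^2+s^4v)$, and $v=O(s)$ by (3.5). Solving by iteration and using (3.17), with (5.1) for $d=3$, we find

$$
\frac C{C_0}=\begin{cases}1+\varphi+O(\varphi^2),&d=3,\\[3pt]1+\frac14\varphi^2\ln(1/\varphi)+O(\varphi^2),&d=4,\\[3pt]1+\dfrac{2\varphi^2}{d(d-2)(d-4)}+O(\varphi^3),&d\ge5 .\end{cases}\tag{5.4}
$$

Among the dimensions $d\ge2$, a linear field effect therefore occurs only for $d=3$.

*b. Strong force limit.* Substitution of a power series into (3.4) gives

$$
M=s+\frac n2+\frac{3n^2}{8s}+\frac{n(2n^2+1)}{8s^2}+O(s^{-3}).
$$

The constant in $C$ is known from (4.3) and (5.1) for $d=2,3$. For other $d$ it follows from (5.2), which gives $C_{d+2}/C_d\simeq\pi k/f^2$. Thus, for all $d\ge2$,

$$
C=\sqrt2\,\frac{(\pi k)^{n/2}}{f^{\,n}}\exp\Big[k-\frac{3n^2}{8k}-\frac{n(2n^2+1)}{16k^2}+O(k^{-3})\Big].\tag{5.5}
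$$

The leading term can be checked independently. The potential $u_f$ has a saddle at $r=\sqrt{a/f}$, where it equals $-k$. The curvatures there are $-2\varkappa$ along the force and $\varkappa=2f^2/k$ across it. The Kramers–Langer formula [20] gives $C\simeq e^k(\varkappa/\pi)^{1/2}(2\pi/\varkappa)^{(d-1)/2}$, in agreement with (5.5).

## VI. Discussion and applications

### A. Comparison with the two-state model

The exact solution confirms that, for Coulomb wells, the force dependence of $C$ involves only the parameter $\varphi$. It also confirms the weak-force predictions of ref. [10]: the factor $1+\varphi$ in 3D and, to logarithmic accuracy, the law $1/\ln(1/\varphi)$ in 2D.

At strong force the results differ. In 2D, in the units $2\pi D/Z$ used in ref. [10], the rates are as follows.

| Theory | Rate for $\varphi\gg1$ | Value of this expression at $\varphi=8$ |
|---|---|---|
| TSM, narrow well | $2\varphi$ | $16$ |
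| TSM, wide well | $\sqrt{\varphi/\pi}\;e^{2\varphi}$ | $1.4\times10^7$ |
| Coulomb well, eq. (4.2) | $e^{\sqrt{8\varphi}}/(\sqrt2\,\pi)$ | $6.7\times10^2$ |

The wide-well formula keeps the barrier at $r=a$, whereas the true barrier moves inward to $\sqrt{a/f}$. It therefore overestimates the rate for ion pairs by an exponentially large factor.

### B. Charge separation in thin layers

Equation (4.2) applies to pairs that diffuse in a plane under an in-plane field, provided their attraction is $1/r$ beyond a distance $b\ll a$. It can replace Onsager's 3D function in kinetic schemes such as that of ref. [4].

By (5.5), the prefactor of the Poole–Frenkel exponential $e^{2\sqrt{af}}$ is proportional to $f^{-3(d-2)/4}$. It is thus $f^{-3/4}$ in the bulk and constant in a layer, which offers a way to distinguish the two kinds of motion.

### C. Limitations

The results concern the mean lifetime and the ultimate escape probability. The time-dependent population of the well, which the TSM describes approximately, is not obtained here. For tails other than $-a/r$, eq. (2.2) remains valid but the Painlevé solution does not apply.
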